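\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\m}{\mathfrak{m}}

\title{The Milnor Numbers of One Dimensional Gorenstein Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

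\begin{document}
\maketitle

\begin{abstract}
We bound the Milnor number of a one dimensional local ring from below in terms of its number of branches, its embedding dimension and its Cohen--Macaulay type, strengthening bounds of Svoray. For Gorenstein rings we obtain the exact minimum for every number of branches and every embedding dimension $e\geq 3$. We also show that every larger value of the correct parity occurs, with a single exception: no Gorenstein branch over an algebraically closed field has embedding dimension $6$ and Milnor number $22$.
\end{abstract}

\tableofcontents

\section{Introduction}

We study which Milnor numbers a curve singularity can have once its number of branches and its embedding dimension are fixed. Unless stated otherwise, $(R,\m,\kappa)$ is a one dimensional Noetherian strictly Henselian reduced Nagata local ring, of arbitrary (possibly mixed) characteristic.

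Let $\overline R$ be the normalization of $R$, let $\delta(R)=\length_R(\overline R/R)$, and let $r(R)$ be the number of minimal primes. Following Svoray~\cite{Sv}, the Milnor number of $R$ is $\mu(R)=2\delta(R)-r(R)+1$. Over $\mathbb C$ this agrees with the Milnor number of Buchweitz and Greuel~\cite{BG}. Write $r=r(R)$, $e=\edim(R)$ and $C_e(d)=\binom{d+e-1}{e-1}$. Theorem A of~\cite{Sv} states, among other things, that a non-regular $R$ satisfies
\begin{equation}\label{eq:old}
\mu(R)\geq 2\Phi(r,e)-r+1,\qquad \Phi(r,e)=\sum_{d\geq0}\max\bigl(0,\,r-C_e(d)\bigr),
\end{equation}
and that $\mu(R)\geq r+1$ if $R$ is Gorenstein and $r\geq3$. The function $\Phi$ also appears, as the lower bound for the first Hilbert coefficient, in Elias's description of the Hilbert--Samuel polynomials of curve singularities~\cite{El}. Gorenstein singularities with $\delta-r+1$ equal to $1$ and $2$ were classified by Smyth~\cite{Sm} and Battistella~\cite{Ba}. Those which are cones over self-associated point sets are studied by Stevens~\cite{St}.

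For $e=2$ every ring is Gorenstein and \eqref{eq:old} is the classical bound $\mu\geq(r-1)^2$, so we take $e\geq3$. In Section~\ref{sec:bound} we prove an inequality that takes the Cohen--Macaulay type (the socle dimension of an Artinian reduction) into account. Fix $\tau\geq1$. List the monomials in $x_1,\dots,x_{e-1}$ by increasing degree, in reverse lexicographic order within a degree, repeating the block of each degree $\tau$ times. Let $\partial(L)$ be the number of multiples of $x_1$ among the first $L$ entries. For $m\geq1$ put
\begin{equation}\label{eq:psi}
\psi_m(0)=m-1,\qquad \psi_m(d)=\max\bigl(m-C_e(d),\ \partial\psi_m(d-1)\bigr),\qquad \Psi_\tau(m,e)=\sum_{d\geq0}\psi_m(d).
\end{equation}
The sum is finite, since $\partial(L)<L$ for $L\geq1$. We have $\Psi_\tau\geq\Phi$, with equality for $\tau\geq m-1$. Thus our first main result contains \eqref{eq:old} as the case of large $\tau$.

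\begin{theoremA}
Assume that $e=\edim(R)\geq3$ and that $R$ has type at most $\tau$. Let $r=r(R)$.
\begin{enumerate}
\item (Theorem~\ref{thm:bound}) We have $\delta(R)\geq\Psi_\tau(\mult(R),e)$, and hence
\[ \mu(R)\geq 2\Psi_\tau(r,e)-r+1. \]
\item (Theorem~\ref{thm:bound}) Equality holds in the last inequality if and only if the branches are regular and their tangent directions have Hilbert function $d\mapsto r-\psi_r(d)$.
\item (Corollary~\ref{cor:formula}) For $\tau=1$ and $r>e$ the bound has the following closed form. Let $N(s)=C_e(\lfloor\frac s2\rfloor)+C_e(\lfloor\frac{s-1}2\rfloor)$, choose $s$ with $N(s-1)<r\leq N(s)$, and put $t=\lfloor \frac s2\rfloor$ and $p=r-N(s-1)$. Write $p=\sum_{i=j}^t\binom{a_i}{i}$ with $a_t>\dots>a_j\geq j\geq1$. Then
\begin{equation}\label{eq:closed}
\Psi_1(r,e)=\frac{(s-1)N(s-1)}{2}+(s-t)p+\sum_{i=j}^t\binom{a_i}{i-1}.
\end{equation}
\end{enumerate}
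\end{theoremA}

In Sections~\ref{sec:many} and~\ref{sec:few} we show that for Gorenstein rings this bound is optimal in the whole range, and we determine all the values above it.

\begin{theoremB}
Let $\kappa$ be an algebraically closed field, and let $e\geq3$, $r\geq1$ and $\delta$ be integers. There is a reduced complete Gorenstein local $\kappa$-algebra of dimension one, with residue field $\kappa$, with $r$ branches, embedding dimension $e$ and Milnor number $2\delta-r+1$, if and only if
\[ \delta\geq\begin{cases}\Psi_1(r,e)&\text{if } r>e,\\ e+1&\text{if } r\leq e,\end{cases}\qquad\text{and}\qquad (r,e,\delta)\neq(1,6,11). \]
The inequality is necessary for every Gorenstein ring in our class, and the exceptional triple is not realized by any residually rational one.
\end{theoremB}

For Gorenstein rings the gain over \eqref{eq:old} is strict for every $r\geq e+2$, and for fixed $e$ it changes the leading term as $r\to\infty$ (Remark~\ref{rem:compare}). Table~\ref{tab} shows the first values.

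\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$r$ & 4&5&6&7&8&9&10\\ \hline\hline
Bound \eqref{eq:old} & 5&8&11&16&21&26&31\\ \hline
Least $\mu$ of a Gorenstein ring & 5&10&13&20&25&28&37\\ \hline
\end{tabular}
\caption{The case $e=3$.}\label{tab}
\end{table}

The lower bound combines Matlis duality with an estimate for socles. For cyclic modules that estimate is a form of the bound of Elias, Robbiano and Valla~\cite{ERV} on the number of generators of an ideal. The number $N(s)$ is the length of a compressed Gorenstein algebra in the sense of Iarrobino~\cite{Ia}. For $r=N(s)$ the minimum is attained by cones over the arithmetically Gorenstein point sets of Migliore and Nagel~\cite{MN}, which are related to the balls of Billera and Lee~\cite{BL}. For other $r$ the extremal Hilbert function is not symmetric, so no cone can be extremal. We start from the same balls, and obtain the extremal rings from a non-homogeneous embedding of the canonical module.

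We do not know whether Theorem A is sharp for every $\tau$. Sharpness for $\tau=1$ is proved here, and for $\tau\geq r-1$ and $r\geq e$ it is proved in~\cite{Sv}.

\medskip
\noindent\textbf{Notations}: We put $n=e-1\geq2$, and $C_k(d)=0$ for $d<0$. For monomials of equal degree, $u$ precedes $u'$ if $u$ has the smaller exponent at the last variable in which they differ; so $x_1^d$ comes first. We write $\deg_1u$ for the exponent of $x_1$ in $u$, and $[a,b]$ for an interval of integers. A ring is residually rational if all the residue fields of $\overline R$ equal $\kappa$.

\section{The Lower Bound}\label{sec:bound}

In this section we prove the first two items of Theorem A. We begin with some standard facts and two lemmas on monomials and socles.

\begin{remark}\label{rem:blowup}
Let $R$ be a one dimensional Cohen--Macaulay local ring with infinite residue field, let $x$ be a superficial element, and let $H(d)=\length(\m^d/\m^{d+1})$. The first neighborhood $R^{(1)}=R[\m/x]$ is the coordinate ring of the blow up of $\m$. It is finite and birational over $R$, and $R^{(1)}/xR^{(1)}$ is the coordinate ring of $\Proj\gr_\m(R)$. By Northcott~\cite{No},
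\[ \rho(R):=\length(R^{(1)}/R)=\sum_{d\geq0}\bigl(\mult(R)-H(d)\bigr). \]
If $R$ is complete and $R^{(1)}$ is reduced, then $R$ is reduced with the same branches, and $\delta(R)=\rho(R)+\length_R(\overline R/R^{(1)})$.
\end{remark}

Let $\partial_d(h)$ be the number of multiples of $x_1$ among the first $h$ monomials of degree $d$, using as many variables as needed. A monomial $u$ of degree $d-1$ divides one of these exactly when $x_1u$ is one of them. Macaulay's theorem~\cite{Ma} (see also \cite[\S4.2]{BH}) therefore reads: \emph{any $h$ monomials of degree $d\geq1$ have at least $\partial_d(h)$ divisors of degree $d-1$, and the first $h$ monomials have exactly that many}.

The next lemma rests on the additivity of shadows, which goes back to Clements (see \cite[Chapter 8]{En}). We include a proof.

\begin{lemma}\label{lem:blocks}
Let $0\leq h_{d,j}\leq C_n(d)$ for $d\geq0$ and $1\leq j\leq\tau$, with $\sum h_{d,j}=L$. Then $\sum\partial_d(h_{d,j})\geq\partial(L)$.
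\end{lemma}

\begin{proof}
Let $d\geq1$, $C=C_n(d)$ and $0\leq a,b\leq C$. We claim that
\begin{equation}\label{eq:add}
\partial_d(a)+\partial_d(b)\geq\partial_d\bigl(\min(a+b,C)\bigr)+\partial_d\bigl(\max(a+b-C,0)\bigr).
\end{equation}
Let $\mathcal A$ consist of the first $a$ monomials of degree $d$. Let $\mathcal B$ consist of the first $b$, with $x_n$ renamed $x_{n+1}$. Consider all monomials of degree $d+1$ in $x_1,\dots,x_{n-1}$, together with $x_n\mathcal A$ and $x_{n+1}\mathcal B$. This set has at most $C_{n-1}(d)+\partial_d(a)+\partial_d(b)$ divisors of degree $d$. The initial segment of the same size consists of all monomials of degree $d+1$ in $x_1,\dots,x_{n-1}$, of $x_n$ times the first $\min(a+b,C)$ monomials of degree $d$, and of $x_{n+1}$ times the first $\max(a+b-C,0)$. Macaulay's theorem gives \eqref{eq:add}.

Call the number of multiples of $x_1$ in a set its weight. Apply \eqref{eq:add} to the pairs $(i,k)$ and $(i+k,C-k)$, where $i+k\leq C$. We get
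\[ \partial_d(C)-\partial_d(C-k)\leq\partial_d(i+k)-\partial_d(i)\leq\partial_d(k). \]
So among intervals of $k$ monomials of degree $d$ in $n$ variables, the final one has the least weight and the initial one has the greatest.

Now choose the first $h_{d,j}$ monomials in the block $(d,j)$. Suppose that a block of degree $d$ is not full, while a later block, of degree $d'\geq d$, is not empty. Add the next $k$ monomials to the first block and remove the last $k$ from the second, with $k$ as large as possible. Multiplication by $x_n^{d'-d}$ identifies the monomials of degree $d$ with a final interval in degree $d'$, and it preserves weights. Under this identification either the added interval is final, or the removed interval is initial. Hence the total weight does not increase. After finitely many such steps we have chosen the first $L$ entries of the list, whose weight is $\partial(L)$.
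\end{proof}

\begin{lemma}\label{lem:socle}
Let $A$ be an Artinian local ring with $\edim(A)\leq n$, and let $M$ be an $A$-module of length $L$ generated by $\tau$ elements. Then $\length(M/\soc M)\geq\partial(L)$.
\end{lemma}

\begin{proof}
Let $P$ be the polynomial ring in $x_1,\dots,x_n$ over the residue field of $A$. Then $\gr M$ is a graded quotient of $P^\tau$. Passing to the initial submodule of its relations gives a module $M'=\bigoplus_{j=1}^\tau P/I_j$ of length $L$, with monomial ideals $I_j$. In both passages the leading term of a socle element is a socle element, so $\length(\soc M)\leq\length(\soc M')$.

Let $h_{d,j}=\dim(P/I_j)_d$. The divisors of degree $d-1$ of the standard monomials of degree $d$ are standard monomials outside the socle. Macaulay's theorem gives $\length(M'/\soc M')\geq\sum\partial_d(h_{d,j})$, and Lemma~\ref{lem:blocks} applies.
\end{proof}

The following proposition is the point at which the type enters.

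\begin{proposition}\label{prop:hilbert}
Let $R$ be a one dimensional Cohen--Macaulay local ring with infinite residue field, multiplicity $m$, embedding dimension $e\geq3$ and type at most $\tau$. Let $x$ be superficial. Then for all $d\geq0$,
\[ H(d)\leq m-\psi_m(d)-\length\bigl((\m^{d+1}:x)/\m^d\bigr). \]
In particular $\rho(R)\geq\Psi_\tau(m,e)$.
\end{proposition}

\begin{proof}
The ring $A=R/xR$ has length $m$ and embedding dimension $n$. Its canonical module $E$ is generated by $\tau$ elements. Put $L_d=\length(\m^{d+1}A)$, so that $L_0=m-1$ and $L_d\geq m-C_e(d)$.

For $d\geq1$, the Matlis dual of $\m^dA$ is $M=E/(0:_E\m^d)$. It has length $L_{d-1}$, and $M/\soc M=E/(0:_E\m^{d+1})$ has length $L_d$. By Lemma~\ref{lem:socle}, $L_d\geq\partial(L_{d-1})$. Since $\partial$ is nondecreasing, induction gives $L_d\geq\psi_m(d)$. Now take lengths in the exact sequence
\[ 0\to\frac{(\m^{d+1}:x)}{\m^d}\to\frac{R}{\m^d}\xrightarrow{\ x\ }\frac{R}{\m^{d+1}}\to\frac{A}{\m^{d+1}A}\to0. \]
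The last statement follows from Remark~\ref{rem:blowup}.
\end{proof}

We return to our standing assumptions. If all the branches of $R$ are regular, their tangent directions are $r$ points of $\mathbb P^{e-1}(\kappa)$. Let $h_\xi(d)$ be the rank of the map evaluating forms of degree $d$ at these points. The treatment of equality below follows the argument given for \eqref{eq:old} in \cite[Section 2]{Sv}.

\begin{theorem}\label{thm:bound}
Assume that $e=\edim(R)\geq3$ and that $R$ has type at most $\tau$. Then
\[ \delta(R)\geq\Psi_\tau(\mult(R),e)\geq\Psi_\tau(r,e). \]
Moreover, $\delta(R)=\Psi_\tau(r,e)$ if and only if all the branches are regular and $h_\xi(d)=r-\psi_r(d)$ for all $d$.
\end{theorem}

\begin{proof}
We have $\delta(R)\geq\rho(R)$ and $\mult(R)\geq r$. By \eqref{eq:psi}, $\Psi_\tau(m,e)$ is strictly increasing in $m$. So the inequalities follow from Proposition~\ref{prop:hilbert}.

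Suppose that the branches are regular. Then a superficial element $x$ is a uniformizer on each of them. Put $R(d)=R\cap x^d\overline R$. The space $R(d)/R(d+1)$ embeds in $x^d\overline R/x^{d+1}\overline R\cong\kappa^r$, and the image of $\m^d$ in it has dimension $h_\xi(d)$. Therefore
\[ \delta(R)=\sum_{d\geq0}\bigl(r-\dim_\kappa R(d)/R(d+1)\bigr)\leq\sum_{d\geq0}\bigl(r-h_\xi(d)\bigr). \]
This proves the ``if'' part.

Conversely, assume that $\delta(R)=\Psi_\tau(r,e)$. Then $\mult(R)=r$, so the branches are regular. Also $R^{(1)}=\overline R$, $H(d)=r-\psi_r(d)$, and $(\m^{d+1}:x)=\m^d$ for all $d$. If $g\in R(d)$, then $g/x^d\in R^{(1)}$, so $x^kg\in\m^{d+k}$ for some $k$, and hence $g\in\m^d$. Thus $R(d)=\m^d$ for all $d$, and $h_\xi=H$.
\end{proof}

\section{Gorenstein Rings with Many Branches}\label{sec:many}

In this section we construct the rings of Theorem B for $r>e$. Throughout, $\kappa$ is algebraically closed and $\tau=1$. For a simplicial complex $\Delta$ we write $\kappa[\Delta]$ for its face ring, in variables $y_v$, and $y^G=\prod_{v\in G}y_v$. A ridge is a facet with one vertex removed.

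\begin{notation}
Let $s,t,p$ be as in Theorem A, and put $\varepsilon=s-2t\in\{0,1\}$ and $c=e-2$. Then $t\geq1$ and $1\leq p\leq N(s)-N(s-1)=C_{c+1}(t)$. Let $\mathcal U$ be the set of the first $p$ monomials of degree $t$, and put
\[ \gamma_{t,p}(z)=\sum_{u\in\mathcal U}z^{t-\deg_1u}. \]
\end{notation}

The complexes $B(t,c)$ below are those used by Billera and Lee~\cite{BL}. Our subcomplexes are chosen differently from theirs, to make Lemma~\ref{lem:theta} possible.

\begin{definition}
For $t,c\geq0$ let $V=2t+c$. The facets of $B(t,c)$ are the unions of $t$ disjoint pairs $\{j,j+1\}\subset[1,V]$, that is, the $2t$-subsets whose maximal runs all have even length. Given a possibly empty sequence $b$ of integers $0\leq b_1\leq\dots\leq b_a\leq t-1$ with $a\leq c$, put
\[ E_i^+=\{V-2j\colon 0\leq j<b_i\},\qquad E_i^-=\{V-2j-1\colon 0\leq j<b_i\},\qquad P_i=\{i\}\cup E_i^+. \]
Let $\Lambda(b)\subset B(t,c)$ consist of the faces containing none of $P_1,\dots,P_a$.
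\end{definition}

Note that $E_i^\pm\subset[c+3,V]$, and that a facet of $B(t,c)$ containing $E_i^+$ contains $E_i^-$.

\begin{lemma}\label{lem:Lambda}
For all $t,c\geq0$ and $1\leq p\leq C_{c+1}(t)$ there is a sequence $b$, empty if $p=C_{c+1}(t)$, such that $\kappa[\Lambda(b)]$ is Cohen--Macaulay of dimension $2t$ with $h$-polynomial $\gamma_{t,p}$. In particular, $\kappa[B(t,c)]$ is Cohen--Macaulay with $h$-polynomial $\sum_{i=0}^tC_c(i)z^i$ for $c\geq1$.
\end{lemma}

\begin{proof}
We use induction on $t+c$. If $t=0$ or $c=0$, then $p=1$ and $B(t,c)$ is a simplex. Let $t,c\geq1$. The faces of $B(t,c)$ avoiding the vertex $1$ form a copy of $B(t,c-1)$, because the first run of a facet containing $1$ can be shifted one step to the right. The same holds for the vertex $V$.

If $p\leq C_c(t)$, take the sequence $b'$ for $(t,c-1,p)$, and let $b=(0,b')$. Then $P_1=\{1\}$, and $\Lambda(b)$ is the translate of $\Lambda(b')$ to $[2,V]$.

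If $p>C_c(t)$, put $p'=p-C_c(t)$. Take the sequence $b'$ for $(t-1,c,p')$, and let $b_i=b_i'+1$. Every $P_i$ contains $V$. So the deletion of $V$ from $\Lambda(b)$ is $B(t,c-1)$, and the star of $V$ is the join $\{V-1,V\}*\Lambda(b')$. The exact sequence
\[ 0\to\kappa[\{V-1,V\}*\Lambda(b')](-1)\xrightarrow{\ y_V\ }\kappa[\Lambda(b)]\to\kappa[B(t,c-1)]\to0 \]
shows that $\kappa[\Lambda(b)]$ is Cohen--Macaulay with $h$-polynomial $\gamma_{t,C_c(t)}+z\gamma_{t-1,p'}$. This is $\gamma_{t,p}$, since $\mathcal U$ consists of all monomials of degree $t$ in $x_1,\dots,x_c$ and of $x_{c+1}$ times the first $p'$ monomials of degree $t-1$.
\end{proof}

Fix such a $b$ for our $t,c,p$, and write $\Lambda=\Lambda(b)$, $B=B(t,c)$ and $\gamma=\gamma_{t,p}$. Let $\mathrm{St}$ be the star of the edge $\{c+1,c+2\}$ in $B$. Define
\[ \Delta=B,\quad Q_i=E_i^-\quad\text{if }\varepsilon=1;\qquad\qquad \Delta=\Lambda\cup\mathrm{St},\quad Q_i=E_i^-\cup\{c+1\}\quad\text{if }\varepsilon=0. \]
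In both cases we have the following property:
\begin{equation}\label{eq:PQ}
\text{every facet of $\Delta$ that contains $P_i$ contains $Q_i$.}
\end{equation}

\begin{lemma}\label{lem:Delta}
The ring $\kappa[\Delta]$ is Cohen--Macaulay of dimension $2t$. Its $h$-polynomial $g=\sum g_iz^i$ satisfies $g_i=C_c(i)$ for $2i<s$ and $g_i=0$ for $2i>s$.
\end{lemma}

\begin{proof}
For $\varepsilon=1$ this is Lemma~\ref{lem:Lambda}. Let $\varepsilon=0$. Deleting the two consecutive positions $c+1,c+2$ preserves the parity of runs, so $\mathrm{St}\cong\{c+1,c+2\}*B(t-1,c)$. No $P_i$ meets $\{c+1,c+2\}$, so $\Lambda\cap\mathrm{St}$ is the star of this edge in $\Lambda$. Hence the last two nonzero terms of
\[ 0\to\kappa[\Delta]\to\kappa[\Lambda]\oplus\kappa[\mathrm{St}]\to\kappa[\Lambda\cap\mathrm{St}]\to0 \]
are Cohen--Macaulay of dimension $2t$, and therefore so is the first. The inclusions $\mathrm{St}\subset\Delta\subset B$ give surjections of Artinian reductions. So $g$ lies coefficientwise between $\sum_{i<t}C_c(i)z^i$ and $\sum_{i\leq t}C_c(i)z^i$.
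\end{proof}

By Gale's evenness condition, $B$ is a subcomplex of the boundary $\Sigma$ of the cyclic $2t$-polytope with $V$ vertices. The ring $\kappa[\Sigma]$ is Gorenstein with $a$-invariant $0$, and each ridge lies in exactly two facets of $\Sigma$ (see \cite[Chapter 5]{BH}). Hence the canonical module of $\kappa[\Delta]$ is
\[ J=\operatorname{Hom}_{\kappa[\Sigma]}(\kappa[\Delta],\kappa[\Sigma]). \]
It is spanned by the monomials whose support lies in no facet of $\Sigma$ outside $\Delta$, and we regard it as an ideal of $\kappa[\Delta]$. In the same way we get the canonical module $J_\Lambda\subset J$ of $\kappa[\Lambda]$.

For a facet $F$ of $\Delta$, let $D_F$ be the set of $v\in F$ such that $F\setminus\{v\}$ lies in no other facet of $\Delta$. The total ring of fractions of $\kappa[\Delta]$ is $\prod_F\kappa(y_v\colon v\in F)$. Let $\theta$ be its element with components
\[ \theta_F=\sum_{i\colon P_i\subset F}\frac{y^{P_i}}{y^{Q_i}}. \]
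It is homogeneous of degree $\varepsilon$, and $\theta_F=0$ for $F\in\Lambda$.

\begin{lemma}\label{lem:theta}
We have $\theta J\subset\kappa[\Delta]$. If $F\notin\Lambda$ is a facet of $\Delta$, then:
\begin{enumerate}
\item $f_F=y^{D_F}\theta_F$ is a nonzero squarefree polynomial;
\item if $F\setminus\{v\}$ lies in a second facet of $\Delta$ outside $\Lambda$, then $y_v\nmid f_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $P_i\subset F$ and $v\in Q_i$. The second facet of $\Sigma$ through $F\setminus\{v\}$ contains $P_i$ but not $v$, so it is not in $\Delta$ by \eqref{eq:PQ}. Thus $Q_i\subset D_F$, and $f_F$ is a polynomial.

Let $u\in J$ be a monomial with support $G$. If no facet of $\Delta$ contains $G\cup P_i$, then the $i$-th summand of $\theta$ kills $u$. Otherwise the previous paragraph gives $Q_i\subset G$, so $u'=uy^{P_i}/y^{Q_i}$ is a monomial. By \eqref{eq:PQ}, the facets of $\Delta$ containing the support of $u'$ are exactly those containing $G\cup P_i$. So the $i$-th summand of $\theta$ sends $u$ to $u'\in\kappa[\Delta]$. This proves the inclusion.

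For the first item, let $i=\min F$. Some $P_j$ lies in $F$, and every such $j$ satisfies $j\geq i$ and $E_j^+\supset E_i^+$. In particular $P_i\subset F$. We claim that $P_i\cap D_F=\emptyset$.

If $v\in E_i^+$, then $F\setminus\{v\}$ contains no $P_j$. It is therefore a face of the pure complex $\Lambda$, and lies in a facet of $\Lambda$. For $v=i$, shift the first run of $F$ one step to the right, which is possible as $i\leq c$. The result is a facet of $B$ containing $F\setminus\{i\}$, and it contains $c+1$ and $c+2$ if $F$ does. So it belongs to $\Delta$, which proves the claim.

The variable $y_i$ occurs in only one summand of $\theta_F$. Hence $f_F$ has degree one in $y_i$, with coefficient $y^{D_F}y^{E_i^+}/y^{Q_i}$. By the claim this is a squarefree monomial. If the square of a polynomial divides $f_F$, then it divides this coefficient, so $f_F$ is squarefree.

For the second item, the ridge $F\setminus\{v\}$ lies in no facet of $\Lambda$, so it contains some $P_j$. As $v\notin D_F$, the monomial $y^{D_F}y^{P_j}/y^{Q_j}$ is not divisible by $y_v$. Different $j$ give different monomials, so $y_v\nmid f_F$.
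\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:many}
Let $r>e\geq3$ and $k\geq0$. There is a reduced complete Gorenstein local $\kappa$-algebra $R$ of dimension one, with residue field $\kappa$, such that $r(R)=\mult(R)=r$, $\edim(R)=e$, $\rho(R)=\Psi_1(r,e)$ and $\delta(R)=\Psi_1(r,e)+k$.
\end{theorem}

\begin{proof}
\emph{Step 1: a surface.} Let $T$ be the quotient of $\kappa[\Delta]$ by $2t-2$ general linear forms. It is a two dimensional Cohen--Macaulay ring, generically reduced and hence reduced. The curve $\Proj T$ is a union of lines $L_F$, one for each facet $F$ of $\Delta$, and $L_F$ is a general line in the coordinate subspace of $F$. Two lines meet exactly when their facets share a ridge. They then meet in a node, which lies on no third line. For $F\notin\Lambda$, Lemma~\ref{lem:theta} shows that $f_F$ has only simple zeros on $L_F$. It also shows that $f_F$ does not vanish at a node joining $L_F$ to another line outside $\Lambda$.

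The sequence $0\to J_\Lambda\to J\to J/J_\Lambda\to0$ is dual to the sequence defined by $\kappa[\Delta]\to\kappa[\Lambda]$, so its terms are maximal Cohen--Macaulay or zero. Reducing modulo the linear forms gives an inclusion $W\subset\omega$ of $T$-modules. Here $\omega$ is a canonical module of $T$, and the Hilbert series of $\omega$ and $W$ are
\[ \frac{z^{2t}g(1/z)}{(1-z)^2}\qquad\text{and}\qquad\frac{z^{2t}\gamma(1/z)}{(1-z)^2}. \]
The module $W$ is supported on the lines of $\Lambda$, and $\omega/W$ on the other lines. Both are maximal Cohen--Macaulay or zero.

The inclusion of $J$ and multiplication by $\theta$ induce maps $\iota,\theta\colon\omega\to T$, of degrees $0$ and $\varepsilon$. Looking at the generic points of the lines, we see that $\iota$ is injective and $\ker\theta=W$. Moreover $\theta(\omega)$ vanishes on the lines of $\Lambda$, and $\iota(W)$ vanishes on the others. On $\Proj T$, the ideal $\iota(\omega)$ is the unit ideal at each node, and it is generated by $y^{D_F}$ at the remaining points of $L_F$.

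\medskip
\emph{Step 2: the ring.} The set $F_0=[c+1,V]$ is a facet of $\Lambda$. We have $V-1\in D_{F_0}$, since a facet of $B$ containing $V$ contains $V-1$. Let $\xi$ be the point $y_{V-1}=0$ of $L_{F_0}$; it lies on no other line. Let $\ell_2\in T_1$ be general. If $k=0$, let $\ell_1\in T_1$ be general and put $q=\ell_1\ell_2^\varepsilon$. If $k\geq1$, let $\ell_1$ be general among the linear forms vanishing at $\xi$, and put $q=(\ell_1-\ell_2^{k+1})\ell_2^\varepsilon$. In both cases $q$ has leading form $q_0=\ell_1\ell_2^\varepsilon$. Passing to completions, define
\[ \varphi=\theta+q\iota\colon\widehat\omega\to\widehat T,\qquad R=\widehat T/\varphi(\widehat\omega). \]

Choose a graded vector space complement $W'$ of $W$ in $\omega$. Write a nonzero element of $\widehat\omega$ as $w'+w$ accordingly, and let $\alpha$ and $\beta$ be the orders of $w'$ and $w$. The term of lowest degree of $\varphi(w'+w)$ is
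\[ \theta(w'_\alpha)+q_0\iota(w_{\alpha-1})\quad\text{if }\alpha\leq\beta+1,\qquad\qquad q_0\iota(w_\beta)\quad\text{if }\alpha>\beta+1. \]
These expressions are nonzero, because $\theta(\omega)\cap q_0\iota(W)=0$. Hence $\varphi$ is injective, and
\begin{equation}\label{eq:cone}
\gr_\m(R)=T\big/\bigl(\theta(\omega)\oplus q_0\iota(W)\bigr).
\end{equation}
A Cohen--Macaulay local ring modulo a proper ideal isomorphic to its canonical module is Gorenstein, of dimension one less \cite[Proposition 3.3.18]{BH}. So $R$ is Gorenstein of dimension one.

\medskip
\emph{Step 3: the Hilbert function.} By \eqref{eq:cone}, the Hilbert series of $\gr_\m(R)$ is
\[ \frac{g(z)-z^s\bigl(g(1/z)-\gamma(1/z)\bigr)-z^{s+1}\gamma(1/z)}{(1-z)^2}=\frac{h(z)}{1-z}. \]
By Lemma~\ref{lem:Delta},
\begin{equation}\label{eq:h}
h(z)=\sum_ih_iz^i=\sum_{i=0}^{s-1}C_n\bigl(\min(i,s-1-i)\bigr)z^i+\sum_{u\in\mathcal U}z^{s-t+\deg_1u}.
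\end{equation}
Thus $\mult(R)=h(1)=N(s-1)+p=r$. Also $h_1=n$: this is clear for $s\geq3$, while for $s=2$ we have $r=e+1$, $p=n$ and $h=1+nz+z^2$. So $\edim(R)=e$.

Put $j=s-t-1$. For $d\leq j$ we have $\sum_{i>d}h_i=r-C_e(d)\leq\psi_r(d)$. For $d=j$ this number is $L=C_e(t-1)+p$. For $l\geq0$, formula \eqref{eq:h} gives
\[ \sum_{i>j+l}h_i=C_e(t-1-l)+\#\{u\in\mathcal U\colon\deg_1u\geq l\}, \]
which counts the multiples of $x_1^l$ among the first $L$ monomials. Division by $x_1$ maps the multiples of $x_1$ in an initial segment onto an initial segment. So this count is the $l$-fold iterate $\partial^l(L)$, which is at most $\psi_r(j+l)$. Therefore
\[ \rho(R)=\sum_{d\geq0}\sum_{i>d}h_i\leq\Psi_1(r,e), \]
and equality holds by Proposition~\ref{prop:hilbert}.

\medskip
\emph{Step 4: the branches.} We examine the scheme $Z=\Proj\gr_\m(R)\subset\Proj T$, which has length $r$, using \eqref{eq:cone}. Note that $q_0$ vanishes at no node.
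\begin{itemize}
\item Away from the nodes, $Z$ is cut out on $L_F$ by $f_F$ if $F\notin\Lambda$, and by $q_0y^{D_F}$ if $F\in\Lambda$. All these zeros are simple, except for a double zero at $\xi$ when $k\geq1$.
\item At a node between two lines of $\Lambda$, the ideal $q_0\iota(W)$ is the unit ideal. At a node between two lines outside $\Lambda$, so is $\theta(\omega)$.
\item Consider a node between $L_F$ and $L_{F'}$ with $F\in\Lambda$ and $F'\notin\Lambda$. Write $F\setminus F'=\{v\}$ and $F'\setminus F=\{v'\}$. Locally $q_0\iota(W)=\langle y_v\rangle$. The function $\theta$ is regular at the node and vanishes on $L_F$, and its zero on $L_{F'}$ is simple. So $\theta(\omega)=\langle y_{v'}\rangle$, and the node is a reduced point of $Z$.
\end{itemize}
By Remark~\ref{rem:blowup}, the local factor of $R^{(1)}$ at a reduced point of $Z$ is a DVR. If $k=0$, then $R^{(1)}$ is a product of $r$ DVRs, and we are done.

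Let $k\geq1$. Near $\xi$, the blow up of $\widehat T$ is the blow up of the plane over $L_{F_0}$. On this plane $\ell_1,\ell_2$ are coordinates, and $y_{V-1}$ is a nonzero multiple of $\ell_1$. So near $\xi$ the blow up of $R$ is the strict transform of $\ell_1(\ell_1-\ell_2^{k+1})=0$. With $U=\ell_1/\ell_2$, its local ring is $\kappa[[U,\ell_2]]/\langle U(U-\ell_2^k)\rangle$, which has two branches and delta invariant $k$. The other $r-2$ local factors are DVRs. By Remark~\ref{rem:blowup}, $R$ is reduced, $r(R)=r$ and $\delta(R)=\rho(R)+k$.
\end{proof}

\begin{example}
For $(r,e)=(5,3)$ we have $s=3$ and $t=p=1$. The complex $\Delta$ is the path with edges $\{1,2\}$ and $\{2,3\}$, the subcomplex $\Lambda$ is the second edge, $J=\langle y_2\rangle$ and $\theta=y_1$. We get
\[ R=\kappa[[y_1,y_2,y_3]]/\langle y_1y_3,\ y_2(y_1+q)\rangle. \]
For $k=0$ this ring has $h=1+2z+z^2+z^3$, $\delta=7$ and $\mu=10$.
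\end{example}

\begin{corollary}\label{cor:formula}
Formula \eqref{eq:closed} holds for all $r>e\geq3$.
\end{corollary}

\begin{proof}
By Step 3 above, $\Psi_1(r,e)=h'(1)$. The first sum in \eqref{eq:h} is symmetric, so it contributes $(s-1)N(s-1)/2$. The second contributes $(s-t)p+\sum_{u\in\mathcal U}\deg_1u$. The set $\mathcal U$ is a disjoint union of pieces indexed by $j\leq i\leq t$, with $j$ and $a_i$ as in Theorem A. The $i$-th piece consists of all monomials of degree $i$ in the first $a_i-i+1$ variables, multiplied by a fixed monomial not involving $x_1$. The exponents of $x_1$ in this piece add up to $\frac{i}{a_i-i+1}\binom{a_i}{i}=\binom{a_i}{i-1}$.
\end{proof}

\begin{corollary}
Let $S$ be a Cohen--Macaulay local ring of positive dimension, with multiplicity $e_0$, embedding codimension $n\geq2$ and type at most $\tau$. Then its first Hilbert coefficient satisfies $e_1\geq\Psi_\tau(e_0,n+1)$. For $\tau=1$, equality is attained in every positive dimension, for every $n\geq2$ and $e_0\geq n+2$.
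\end{corollary}

\begin{proof}
Extending the residue field and reducing to dimension one by superficial elements preserve $e_0$, $e_1$, $n$ and the type. In dimension one $e_1=\rho$, so Proposition~\ref{prop:hilbert} applies. For equality, adjoin power series variables to the rings of Theorem~\ref{thm:many}.
\end{proof}

\begin{remark}\label{rem:compare}
\begin{enumerate}
\item We have $\Psi_1(r,e)>\Phi(r,e)$ for $r\geq e+2$. Indeed, let $d$ be maximal with $r>C_e(d)$. If $r-C_e(d)\geq2$, then $\psi_r(d+1)\geq\partial(2)=1$. Otherwise $r-C_e(d)=1$ and $d\geq2$, and then $\psi_r(d)\geq\partial(1+C_n(d))\geq\partial(n+2)=2$.
\item For fixed $e$ and $r\to\infty$ we have $\Phi(r,e)\sim\frac{n}{n+1}\,r\,(n!\,r)^{1/n}$, while \eqref{eq:h} gives $\Psi_1(r,e)\sim r\,(n!\,r/2)^{1/n}$. The ratio tends to $(1+\frac1n)2^{-1/n}>1$.
\end{enumerate}
\end{remark}

\section{Gorenstein Rings with Few Branches}\label{sec:few}

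In this section we treat the case $r\leq e$ and finish the proof of Theorem B. Except in Proposition~\ref{prop:exception} and the necessity part of Theorem B, $\kappa$ is algebraically closed.

\begin{proposition}\label{prop:few}
Let $e\geq3$, $2\leq r\leq e$ and $k\geq0$. There is a reduced complete Gorenstein local $\kappa$-algebra $R$ of dimension one with $r(R)=r$, $\edim(R)=e$ and $\delta(R)=e+1+k$.
\end{proposition}

\begin{proof}
Write $n=n_1+\dots+n_{r-1}$ with all $n_i\geq1$, and choose distinct nonzero $\lambda_i\in\kappa$. Put
\[ G(U,y)=(U^2-y^{2k+1})\prod_{i=1}^{r-1}\bigl((U-\lambda_i)^{n_i}-y\bigr),\qquad f=v^{n+2}G(u/v,v^n)\in\kappa[u,v]. \]
The Veronese ring $T=\bigoplus_{j\geq0}\kappa[u,v]_{jn}$ has canonical module $\omega=\bigoplus_{j\geq1}\kappa[u,v]_{jn-2}$. All terms of $f$ have degree congruent to $2$ modulo $n$, and its leading form $f_1$ has degree $n+2$. Hence $R=\widehat T/f\widehat\omega$ is Gorenstein of dimension one, and $\gr_\m(R)=T/f_1\omega$. Its Hilbert function is $1,e,e+1,e+1,\dots$, so $\edim(R)=e$ and $\rho(R)=e+1$.

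Since $v\nmid f_1$, the blow up of $R$ lies in the chart with coordinates $U=u/v$ and $y=v^n$. Thus $R^{(1)}=\kappa[[y]][U]/\langle G\rangle$. This is the product of $r-1$ DVRs and of the domain $\kappa[[U,y]]/\langle U^2-y^{2k+1}\rangle$, whose delta invariant is $k$. Now apply Remark~\ref{rem:blowup}.
\end{proof}

For $r=1$ we use numerical semigroups (see~\cite{RG} for the standard constructions below). A numerical semigroup $S$ with largest gap $F$ is symmetric if exactly one of $x$ and $F-x$ lies in $S$ for every $x\in\mathbb Z$. It then has $(F+1)/2$ gaps. By Kunz~\cite{Ku}, a residually rational domain in our class is Gorenstein if and only if its semigroup of values $\Gamma(R)$ is symmetric. Moreover, $\delta(R)$ is the number of gaps of $\Gamma(R)$. Rosales~\cite{Ro} constructed symmetric semigroups with prescribed multiplicity and embedding dimension; here we have to prescribe the number of gaps instead.

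\begin{remark}\label{rem:apery}
\begin{enumerate}
\item Let $S$ be symmetric with least positive element $l\geq3$. There are $l-1$ nonzero elements $x\in S$ with $x-l\notin S$, the Ap\'ery elements. For each of them $F+l-x\in S$, so $x=F+l$ or $x<F$. In particular $F+l$ is a sum of two nonzero elements, and all minimal generators of $S$ are smaller than $F$.
\item If $F>0$ is odd and $H\subset\mathbb N$ is a submonoid with $F\notin H$, then
\[ S_H=H\cup\{x>F/2\colon F-x\notin H\} \]
is a symmetric semigroup with largest gap $F$. It is closed under addition because $F-h-x\in H$ implies $F-x\in H$ for $h\in H$, and because two elements above $F/2$ add up to more than $F$.
\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:branch}
Let $e\geq3$ and $\delta\geq e+1$, with $(e,\delta)\neq(6,11)$. There is a symmetric semigroup $S$ with $\delta$ gaps and $e$ minimal generators. Thus $\kappa[[S]]$ is a Gorenstein domain with embedding dimension $e$ and delta invariant $\delta$.
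\end{proposition}

\begin{proof}
Put $F=2\delta-1\geq2e+1$. Assume first that $l=e+1$ does not divide $F$, and take $S=S_H$ with $H=l\mathbb N$. Its least positive element is $l$, and its nonzero Ap\'ery elements exceed $F/2$. The summands of an Ap\'ery element are Ap\'ery elements, so the $l-2$ of them below $F$ are minimal generators. By Remark~\ref{rem:apery}, $S$ has $l-1=e$ minimal generators.

Otherwise $e\geq4$ is even and $F=j(e+1)$ with $j\geq3$ odd. For $j\geq5$ we use gluing. Let $S_0$ be symmetric with $\delta_0$ gaps, and let $b\in S_0$ be odd. Put $S=2S_0\cup(2S_0+b)$, where $2S_0=\{2x\colon x\in S_0\}$. Then
\[ \kappa[[S]]\cong\kappa[[S_0]][y]/\langle y^2-X^b\rangle, \]
where $X^b$ is the monomial of $\kappa[[S_0]]$ with exponent $b$. So $S$ is symmetric, with $2\delta_0+(b-1)/2$ gaps and largest gap $4\delta_0+b-2$. Its embedding dimension equals that of $S_0$ if $b$ is a minimal generator, and is one more otherwise.

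For $j=5$, let $S_0$ be generated by $[e+1,2e]$, so that $\delta_0=e+1$, and take the generator $b=e+3$. For $j\geq7$, let $S_0$ be generated by $[e,2e-2]$, so that $\delta_0=e$. Take $b=F-4e+2\geq3e$, which lies in $S_0$ and is not a generator.

It remains to treat $j=3$, where $e\neq6$ by assumption. For $e=4$, the semigroup generated by $6,7,10,11$ has gaps $1,2,3,4,5,8,9,15$, as required. For $e\geq8$ put $l=e+3\geq11$, so that $F=3l-6$. Let $H$ be generated by $l$ and $l+1$. Then $F\notin H$, since $2l+2<F<3l$. With $a=(F+1)/2$, the elements of $S=S_H$ below $F$ are $0,l,l+1$ and the integers in $[a,F-1]$ other than $2l-7$ and $2l-6$.

Since $a\leq2l-8$, the sums of two nonzero elements below $F$ are $2l,2l+1,2l+2$ and all of $[a+l,F-1]$. Since $2l+2\leq a+l-1$, the minimal generators are $l$, $l+1$ and the integers in $[a,a+l-1]$ other than $2l-7,2l-6,2l,2l+1,2l+2$. There are $l-3=e$ of them.
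\end{proof}

The missing case cannot be filled by a ring that is not a semigroup ring.

\begin{proposition}\label{prop:exception}
If $R$ is a residually rational Gorenstein domain with $\delta(R)=11$, then $\edim(R)\neq6$.
\end{proposition}

\begin{proof}
Assume that $\edim(R)=6$. Let $v$ be the valuation of $\overline R$. The semigroup $S=\Gamma(R)$ is symmetric with largest gap $21$. Its least positive element $\mult(R)$ is at least $7$: otherwise an Artinian reduction of $R$ would have square zero maximal ideal and a five dimensional socle. As $21\notin S$, it is at least $8$.

By symmetry $S$ has ten elements in $[1,20]$, and it contains exactly one of $10$ and $11$. By Remark~\ref{rem:apery}, every integer above $21$ lies in $v(\m^2)$. Since $\edim(R)=|v(\m)\setminus v(\m^2)|$, exactly four of the numbers $16,\dots,20$ lie in $v(\m^2)$. We show that this is impossible.

If $8\notin S$, then only $18,19,20$ can occur. If $8,9\in S$, then all five numbers are sums of two nonzero elements of $S$. Finally, let $8\in S$ and $9\notin S$. Choose $y\in R$ of value $8$, and let $I$ be the ideal of elements of value at least $10$. Then $\m=yR+I$, so $\m^2=y\m+I^2$. The values of $\m^2$ below $20$ are therefore those of $y\m$, namely $16$ and exactly one of $18$ and $19$. So at most three of the numbers occur.
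\end{proof}

\begin{proof}[Proof of Theorem B]
Let $R$ be Gorenstein with $e=\edim(R)\geq3$, and let $A$ be its reduction by a superficial element. If $\m^2A=0$, the socle of $A$ has dimension $e-1\geq2$, which is impossible. Hence $\mult(R)\geq\max(r,e+1)$, and Theorem~\ref{thm:bound} gives
\[ \delta(R)\geq\Psi_1\bigl(\max(r,e+1),e\bigr). \]
By \eqref{eq:psi}, $\Psi_1(e+1,e)=e+1$. This proves the inequality, and Proposition~\ref{prop:exception} excludes the triple $(1,6,11)$. All the remaining triples are realized by Theorem~\ref{thm:many} for $r>e$, by Proposition~\ref{prop:few} for $2\leq r\leq e$, and by Proposition~\ref{prop:branch} for $r=1$.
\end{proof}

\end{document}
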